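\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oE}{\overline{E}}
\newcommand{\Xp}{X_E^{-}(p)}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Local points on twists of $X(p)$ via isogenies of special fibres}
\author{Claude}
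\date{Autonomous unpublished manuscript}
\keywords{Modular curves, symplectic isomorphisms, supersingular elliptic curves}
\subjclass[2020]{Primary 11G07. Secondary 11G05, 14G12}

\begin{abstract}
Freitas and Mocanu determined the completions of $\Q$ over which the twisted modular curve $X_E^-(p)$ has a point. We give a short proof of their classification. It uses no local symplectic criteria, no classification of inertial types and no machine computation. The main observation is that, in the cases that matter, an isomorphism of $p$-torsion modules is induced by a Galois equivariant isogeny of special fibres, whose degree gives the symplectic type.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ and a prime $p\geq 7$. The elliptic curves $E'$ equipped with an anti-symplectic isomorphism of Galois modules $E[p]\to E'[p]$ are classified by a twist $\Xp$ of the modular curve $X(p)$. This twist has no obvious rational point, so the first thing to ask about it is the following.

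\begin{question}\label{Q}
For which completions $K$ of $\Q$ is $\Xp(K)$ empty?
\end{question}

Freitas and Mocanu~\cite{FM} answered Question~\ref{Q}, and used the answer to construct counterexamples to the Hasse principle and to solve Fermat-type equations. Their proof, the only one we know of, rests on the symplectic criteria in the memoir of Freitas and Kraus~\cite{FK}, which continues the work in~\cite{HK,Freitas,FNS}. We give a direct proof. Both theorems below are those of~\cite{FM}; only the proofs are new.

The statements involve the following quantities. Suppose that $E/\Q_\ell$ has potentially good reduction. Its semistability defect $e$ is the least degree of an extension of $\Q_\ell^{\un}$ over which the reduction is good. We write $c_4,c_6,\Delta_m$ for the invariants of a minimal model, and $\tilde c_4,\tilde\Delta$ for the prime-to-$\ell$ parts of $c_4,\Delta_m$. If $e=1$, let $\oE/\F_\ell$ be the reduction, $\pi$ its Frobenius endomorphism and $a_\ell$ the trace of $\pi$. Put $\Delta_\ell=a_\ell^2-4\ell$ and $b_E=[\End(\oE):\Z[\pi]]$.

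\begin{theorem}[Freitas--Mocanu]\label{thm:main}
Let $E/\Q$ be an elliptic curve, $p\geq7$ a prime, and $K$ a completion of $\Q$ other than $\Q_p$. The set $\Xp(K)$ is empty exactly when $K=\Q_\ell$, the reduction of $E$ at $\ell$ is potentially good, and a row of Table~\ref{tab:main} applies.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c||c|p{9cm}|}
\hline
$e$ & $\ell$ & Conditions\\ \hline
$1$ & $\ell\not\equiv1\pmod p$ & $p\equiv3\pmod4$; $-p\Delta_\ell$ is a square; $p\nmid b_E$;\newline
$|a_\ell|<p-2\sqrt\ell$;\newline
no prime $q\neq\ell$ dividing $\Delta_\ell$ has $(q/p)=-1$\\ \hline
$2$ & $\ell\not\equiv1\pmod p$ & the first row applies to a quadratic twist of $E$ with good reduction\\ \hline
$3,\,6$ & $\ell\equiv2\pmod3$ & $(3/p)=(\ell/p)=1$\\
 & $\ell=3$ & $(3/p)=1$ and $\tilde\Delta\equiv2\pmod3$\\ \hline
$4$ & $\ell\equiv3\pmod4$ & $(2/p)=(\ell/p)=1$\\
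 & $\ell=2$ & $(2/p)=1$ and $\tilde c_4\equiv5\tilde\Delta\pmod8$\\ \hline
$8,\,24$ & $\ell=2$ & $(2/p)=1$\\ \hline
$12$ & $\ell=3$ & $(3/p)=1$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The local obstructions at $\ell\neq p$.}\label{tab:main}
\end{table}

The proof goes as follows. If $E$ and $E'$ have potentially good reduction, the Galois group $G$ of $\Q_\ell$ acts on their geometric special fibres $A$ and $A'$, and so on $H=\Hom(A,A')$. When both fibres are supersingular, $H$ has rank $4$ and $H/pH=\Hom(E[p],E'[p])$. The action on $H$ is through a finite group of order prime to $p$. By averaging, every $G$-isomorphism $E[p]\to E'[p]$ comes from a $G$-invariant isogeny $A\to A'$ (Proposition~\ref{prop:lift}). Up to squares, the degree of this isogeny involves only $\ell$ and the prime degrees of $\Q_\ell$-isogenies of $E$. This gives all the obstructions with $e\geq3$ at once, and a count in rank $2$ does the same for $e=1$.

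For the converse with $e\geq3$, we must show that the prime $\ell$ does occur in the degree. In the tame cases we raise the coefficients of a Weierstrass equation to the power $\ell$. In the wild cases, where $\ell=2$ or $3$, we take a point on the rational curve $X_E^-(5)$ and apply the averaging argument modulo $5$.

For comparison, the proof in~\cite{FM} determines the possible modules $E[p]$ for each $e$ and applies a separate criterion from~\cite{FK} in each case. In the wild cases it also uses the classification of inertial types~\cite{DFV} and $24$ explicit curves checked by computer. For $e=1$ it uses isogeny volcanoes and an integral model of $\Xp$. None of this is needed here. We also find that the condition $p\nmid b_E$ in Table~\ref{tab:main} follows from the others.

The same method handles the remaining completion.

\begin{theorem}[Freitas--Mocanu]\label{thm:p}
Let $E/\Q$ be an elliptic curve and $p\geq7$ a prime. The set $\Xp(\Q_p)$ is empty exactly when the reduction of $E$ at $p$ is potentially good and a row of Table~\ref{tab:p} applies. The reduction is then potentially supersingular.
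\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c||l|}
\hline
$e$ & Conditions\\ \hline
$1$ & $p\equiv7\pmod8$ and $a_p=0$\\ \hline
$3$ & $p\equiv11\pmod{12}$, unless $p=11$, $v_p(\Delta_m)=8$ and $v_p(c_4)\geq4$\\ \hline
$4$ & $p\equiv7\pmod8$, unless $p=7$ and $v_p(c_6)=(v_p(\Delta_m)+1)/2$\\ \hline
$2,\,6$ & the row $e=1$ or $e=3$ applies to the quadratic twist of $E$ by $p$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The local obstructions at $p$.}\label{tab:p}
\end{table}

Here one congruence, \eqref{eq:compare}, replaces the comparison of Serre weights in~\cite{FM} and accounts for both exceptions in the table. We use neither Dieudonn\'e modules nor an equation for $X_E^-(7)$. Theorem~\ref{thm:main} does not depend on this part of the paper.

\subsection{Ideas taken from earlier work}
We keep several steps from~\cite{FM}: the construction of points from rational isogenies (Lemmas~\ref{lem:isogeny} and~\ref{lem:Sgood}), the argument of Lemma~\ref{lem:degree}, which appears there for curves over a finite field, and the change of trace from $a_\ell$ to $a_\ell\pm p$. For $\ell=p$ we also keep the use of Raynaud's theorem to compare with an isogeny over $\F_p$, and the use of an auxiliary curve with $e=4$ when $p=11$.

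The action of inertia on the special fibre is due to Serre and Tate~\cite{ST}, and is a basic tool in~\cite{Freitas,FNS,FK}. Its extension to the whole Galois group is described in~\cite{DDM}. Lemma~\ref{lem:explicit} is known from~\cite{FK}, the congruence with a Tate curve in Section~\ref{sec:good} from~\cite{FKS}, and Lemma~\ref{lem:inertia} from~\cite{Serre,Kraus97}. We include proofs of all three.

\section{Notation}

Throughout, $p\geq7$ is a prime. A \emph{non-residue} is an integer $m$ with $(m/p)=-1$. The field $K$ is $\R$ or $\Q_\ell$, and $G$ is its absolute Galois group. The letters $E$ and $E'$ denote elliptic curves over $K$, and objects attached to $E'$ carry a dash. We allow $\ell=p$ unless we say otherwise.

For $K=\Q_\ell$, let $I\subset G$ be the inertia group and $\cO$ the valuation ring of $\overline K$. Its residue field is $k=\overline{\F}_\ell$, and its valuation $v$ satisfies $v(\ell)=1$.

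We write $S(E)$ for the set of primes $q\neq\ell$ such that $E[q]$ contains a $G$-stable line, that is, such that $E$ has a $K$-isogeny of degree $q$. For $K=\R$ the condition $q\neq\ell$ is omitted.

\section{Background on \texorpdfstring{$\Xp$}{the twists} and special fibres}

\subsection{Symplectic isomorphisms and local points}
Let $q\geq5$ be a prime. An isomorphism $\phi:E[q]\to E'[q]$ raises the Weil pairing to a power $r(\phi)\in\F_q^\times$. It is \emph{symplectic} if $r(\phi)$ is a square, and \emph{anti-symplectic} otherwise. If $\phi$ is induced by an isogeny $f$, then $r(\phi)=\deg f$.

The non-cuspidal points of $X_E^-(q)$ classify the pairs $(E',\phi)$ for which $r(\phi)$ is a fixed non-square. Scaling $\phi$ multiplies $r(\phi)$ by an arbitrary square, and a smooth curve with one $K$-point has infinitely many. Hence \emph{$X_E^-(q)(K)\neq\emptyset$ if and only if there is an anti-symplectic $G$-isomorphism $E[q]\to E'[q]$ for some $E'/K$}. This condition and the set $S(E)$ are unchanged by a quadratic twist of $E$.

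\begin{lemma}\label{lem:isogeny}
Suppose that $E[p]\simeq E'[p]$ as $G$-modules, for instance that $E'=E$. If $S(E')$ contains a non-residue, then $\Xp(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
Composition with an isogeny $E'\to E''$ of non-residue degree reverses the symplectic type. So one of $E[p]\to E'[p]$ and $E[p]\to E''[p]$ is anti-symplectic.
\end{proof}

The next fact is well known; see~\cite[Theorem~5.8]{Fisher} for an explicit parametrization.

\begin{lemma}\label{lem:five}
The curve $X=X_E^-(5)$ is isomorphic to $\PP^1$ over $K$.
\end{lemma}

\begin{proof}
The universal elliptic curve over $K(X)$ has all its $5$-torsion defined over $\overline K(X)$, so it is semistable. Its minimal discriminant is therefore the polar divisor of $j$, which has degree $60$. The divisor of the discriminant of a Weierstrass equation has degree $0$, and differs from this one by $12$ times a $K$-rational divisor. Thus the genus zero curve $X$ has a $K$-rational divisor of odd degree $5$.
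\end{proof}

\subsection{The Galois action on the special fibre}\label{sec:fibre}
Let $E/\Q_\ell$ have potentially good reduction. It has a unique good model over $\cO$, whose special fibre we call $A/k$. By uniqueness, the action of $G$ on $E_{\overline K}$ extends to this model. So $G$ acts semilinearly on $A$, and the reduction map is equivariant. For a prime $q\neq\ell$, reduction identifies $E[q]$ with $A[q]$ and respects the Weil pairings.

Inertia acts through a subgroup $\Phi\subset\Aut(A)$ of order $e$, and $\Phi$ acts faithfully on $E[q]$ for all odd primes $q\neq\ell$; see~\cite[\S2]{ST}. From the list of automorphism groups of elliptic curves, $\Phi$ is cyclic of order $1,2,3,4$ or $6$, except that it may be $C_3\rtimes C_4$ if $\ell=3$, and $Q_8$ or $\SL_2(\F_3)$ if $\ell=2$. If $e=2$, the character $I\to\Phi=\{\pm1\}$ extends to $G\simeq I\rtimes\widehat\Z$, and the corresponding quadratic twist has good reduction.

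\section{Preliminary results}

Let $E$ and $E'$ have potentially good reduction over $\Q_\ell$, and put $H=\Hom_k(A,A')$. The group $G$ acts on this lattice by $\sigma(f)=\sigma\circ f\circ\sigma^{-1}$. It preserves the degree, which is a positive definite quadratic form, so it acts through a finite group. For any prime $q$, a homomorphism killing the group scheme $A[q]$ is divisible by $q$. Hence we have injections
\begin{equation}\label{eq:inj}
H^G/qH^G\hookrightarrow H/qH\hookrightarrow\Hom(A[q],A'[q]).
\end{equation}

\begin{lemma}\label{lem:degree}
Every nonzero $f\in H^G$ has the form $mg$, where $m\in\Z$, $g\in H^G$ and all prime factors of $\deg g$ lie in $S(E)\cup\{\ell\}$. In particular, if this set contains no non-residue, then $\deg f$ is not a non-residue.
\end{lemma}

\begin{proof}
Write $f=mg$ with $g$ primitive in $H$. Then $g\in H^G$. If a prime $q\neq\ell$ divides $\deg g$, the kernel of $g$ on $A[q]=E[q]$ is $G$-stable and is neither $0$ nor $A[q]$.
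\end{proof}

The following is the key step of the paper.

\begin{proposition}\label{prop:lift}
Suppose that $A$ and $A'$ are supersingular, and let $q\geq5$ be a prime. Then $H^G\to(H/qH)^G$ is surjective. If $q\neq\ell$, every $G$-homomorphism $E[q]\to E'[q]$ is induced by an element of $H^G$.
\end{proposition}

\begin{proof}
Both $H$ and $\End(A)$ have rank $4$. For $q\neq\ell$ the second map in~\eqref{eq:inj} is therefore bijective, so the second assertion follows from the first. The first follows by averaging, once we know that the image of $G$ in $\Aut(H)$ has order prime to $q$. For $q\geq7$ this is clear, since a lattice with an automorphism of order $q$ has rank at least $q-1$.

Suppose that $\sigma\in G$ has order $5$ on $H$. Its order on $\End(A)$ is prime to $5$, because it fixes $1$ and $\End(A)/\Z$ has rank $3$. Replacing $\sigma$ by a power, we may assume that it acts trivially on $\End(A)$. For $0\neq f\in H$, write $\sigma(f)=fc$ with $c\in\End(A)\otimes\Q$. Then $f=\sigma^5(f)=fc^5$, so $c^5=1$. Since $\Q(c)$ is a field of degree at most $2$, we get $c=1$. Thus $\sigma$ is trivial on $H$, a contradiction.
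\end{proof}

\section{The case of good reduction}\label{sec:good}

In this section $E/\Q_\ell$ has good reduction. We use two classical facts about elliptic curves over $\F_\ell$. Curves with the same trace of Frobenius are $\F_\ell$-isogenous~\cite{Tate}, and every integer of absolute value at most $2\sqrt\ell$ occurs as a trace~\cite[Theorem~4.1]{Waterhouse}.

\begin{lemma}\label{lem:Sgood}
The set $S(E)$ contains no non-residue if and only if
\begin{equation}\label{eq:star}
\begin{gathered}
p\equiv3\pmod4,\qquad -p\Delta_\ell\text{ is a square},\\
\text{and no prime $q\neq\ell$ dividing $\Delta_\ell$ is a non-residue.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
A prime $q\neq\ell$ lies in $S(E)$ exactly when $T^2-a_\ell T+\ell$ has a root modulo $q$, that is, when $q$ divides $\Delta_\ell$ or splits in $\Q(\sqrt{\Delta_\ell})$. A prime is a non-residue exactly when it is inert in the quadratic subfield of $\Q(\zeta_p)$. If these two fields differ, Chebotarev's theorem gives infinitely many primes that are split in the first and inert in the second. If they are equal there are none. As $\Delta_\ell<0$, they are equal exactly when the first line of~\eqref{eq:star} holds.
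\end{proof}

\begin{theorem}\label{thm:good}
Let $\ell\neq p$. Then $\Xp(\Q_\ell)=\emptyset$ if and only if \eqref{eq:star} holds, $\ell\not\equiv1\pmod p$ and $|a_\ell|<p-2\sqrt\ell$. These conditions imply that $\oE$ is ordinary and that $p\nmid b_E$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:isogeny} and~\ref{lem:Sgood} we may assume~\eqref{eq:star}. Then $4\ell=a_\ell^2+ps^2$ for some integer $s\neq0$. So $(\ell/p)=1$, and Frobenius has the double eigenvalue $a_\ell/2$ on $E[p]$. The curve $\oE$ is ordinary, since $\ell\mid a_\ell$ would give $\ell\mid s$ and $4\ell\geq p\ell^2$.

Suppose that $\ell\not\equiv1\pmod p$ and $|a_\ell|<p-2\sqrt\ell$. Since $b_E^2$ divides $\Delta_\ell$ and $|\Delta_\ell|\leq4\ell<p^2$, we have $p\nmid b_E$. So Frobenius is not a scalar $c$ on $E[p]$, as otherwise $(\pi-c)/p\in\End(\oE)$.

Let $\phi:E[p]\to E'[p]$ be a $G$-isomorphism. If $E'$ had potentially multiplicative reduction, the eigenvalues of Frobenius on $E'[p]$ would have ratio $\ell\neq1$ in $\F_p$. So $E'$ has potentially good reduction, and the reduction is good because $E'[p]$ is unramified. From $a'_\ell\equiv a_\ell\pmod p$ and $|a'_\ell-a_\ell|<p$ we get $a'_\ell=a_\ell$. Therefore $H^G=\Hom_{\F_\ell}(\oE,\oE')$ is a nonzero torsion-free $\Z[\pi]$-module, and has rank at least $2$ over $\Z$. On the other hand $\Hom_G(E[p],E'[p])$ has dimension $2$, being isomorphic to the centralizer of a non-scalar $2\times2$ matrix. By~\eqref{eq:inj}, $\phi$ is induced by an element of $H^G$. It is symplectic by Lemma~\ref{lem:degree}. Thus $\Xp(\Q_\ell)=\emptyset$.

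We now construct a point when one of the two conditions fails. If Frobenius is scalar on $E[p]$, any automorphism of $E[p]$ with non-square determinant gives one. So assume it is not scalar. Recall that non-scalar $2\times2$ matrices with the same characteristic polynomial are conjugate.

Suppose that $\ell\equiv1\pmod p$, so that $a_\ell/2\equiv\pm1\pmod p$. Choose $w\in\Z_\ell^\times$ which is not a $p$-th power. The $p$-torsion of the Tate curve with parameter $w\ell^p$ is unramified, and Frobenius acts on it by a nontrivial unipotent matrix. So $E[p]\simeq E'[p]$, where $E'$ is this curve or its unramified quadratic twist. The set $S(E')$ contains every prime $q\neq\ell$, and Lemma~\ref{lem:isogeny} applies.

Suppose that $|a_\ell|\geq p-2\sqrt\ell$. One of $a_\ell\pm p$ then has absolute value at most $2\sqrt\ell$, so it equals $a'_\ell$ for some $E'/\Q_\ell$ with good reduction. Take $t$ in the $p$-adic Tate module of $E'$ such that $t$ and $\pi't$ are independent. The $G$-stable lattice $\Z_pt+\Z_p\pi't$ is the Tate module of an isogenous curve. Replacing $E'$ by that curve makes Frobenius non-scalar on $E'[p]$, and then $E[p]\simeq E'[p]$. In $\Q(\sqrt{-p})$ the only integers of norm $\ell$ are $\pm\pi$ and $\pm\bar\pi$, because $\ell$ is prime and the units are $\pm1$. By parity $a'_\ell\neq\pm a_\ell$, so $\Q(\pi')\not\simeq\Q(\sqrt{-p})$. Hence \eqref{eq:star} fails for $E'$, and Lemmas~\ref{lem:Sgood} and~\ref{lem:isogeny} give a point.
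\end{proof}

\section{The case of semistability defect \texorpdfstring{$e\geq3$}{at least 3}}\label{sec:additive}

In this section $E/\Q_\ell$ has potentially good reduction and $e\geq3$. Put
\[
n=3\quad\text{if }e\in\{3,6,12\},\qquad\qquad n=2\quad\text{if }e\in\{4,8,24\}.
\]
Choose $\alpha\in\Phi$ of order $3$ in the first case and of order $4$ in the second. We call $E$ \emph{non-abelian} if $\sigma\alpha\sigma^{-1}=\alpha^{-1}$ for some $\sigma\in G$, and \emph{abelian} otherwise. For $e\in\{8,12,24\}$ there is such a $\sigma$ already in $I$. For $e\in\{3,4,6\}$ the group $\Phi$ is cyclic and normalized by $G$, so every element of $G$ either inverts $\alpha$ or commutes with it.

\subsection{Rational isogenies}

\begin{lemma}\label{lem:S}
If $E$ is abelian, then $S(E)$ contains a non-residue. If $E$ is non-abelian, then $A$ is supersingular and $S(E)=\{n\}\setminus\{\ell\}$.
\end{lemma}

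\begin{proof}
Let $E$ be abelian. By Dirichlet's theorem there is a non-residue prime $q\neq\ell$ with $q\equiv1\pmod{12}$. The two eigenlines of $\alpha$ in $E[q]$ are $G$-stable, so $q\in S(E)$.

Let $E$ be non-abelian. The action of $G$ on a stable cyclic subgroup of $A(k)$ is commutative, so $\alpha-\alpha^{-1}$ kills every such subgroup. This endomorphism has degree $3$ if $n=3$ and degree $4$ if $n=2$. Hence $S(E)\subset\{n\}$. Also $A$ is supersingular, since otherwise $A(k)[\ell^3]$ would be a stable cyclic subgroup of order greater than $4$. Finally, if $n\neq\ell$ then $\Phi$ is cyclic, and $\ker(1-\alpha)=\ker(1-\alpha^{-1})$ is a stable subgroup of order $n$.
\end{proof}

\subsection{Points on \texorpdfstring{$\Xp$}{the twist}}

\begin{lemma}\label{lem:induced}
Let $E$ be non-abelian, let $q\geq5$ be a prime different from $\ell$, and let $\phi:E[q]\to E'[q]$ be a $G$-isomorphism. Then $E'$ has potentially good reduction, and $\phi$ is induced by an element of $H^G$.
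\end{lemma}

\begin{proof}
By Lemma~\ref{lem:S} the module $E[q]$ is irreducible, so $E'$ does not have potentially multiplicative reduction. As $\Phi$ and $\Phi'$ act faithfully on the $q$-torsion, we have $e'=e$ and $E'$ is non-abelian. So $A$ and $A'$ are supersingular, and Proposition~\ref{prop:lift} applies.
\end{proof}

\begin{theorem}\label{thm:additive}
Let $\ell\neq p$. Then $\Xp(\Q_\ell)=\emptyset$ if and only if $E$ is non-abelian and $(n/p)=(\ell/p)=1$.
\end{theorem}

\begin{proof}
If $E$ is abelian, Lemmas~\ref{lem:S} and~\ref{lem:isogeny} give a point. Let $E$ be non-abelian. If $(n/p)=(\ell/p)=1$, every $G$-isomorphism $E[p]\to E'[p]$ is symplectic by Lemmas~\ref{lem:induced} and~\ref{lem:degree}. If $(n/p)=-1$ and $n\neq\ell$, then $n\in S(E)$ gives a point.

There remains the case $(\ell/p)=-1$. It suffices to find a curve $E'$ and an element $g\in H^G$ whose degree is an odd power of $\ell$, since $g$ then induces an anti-symplectic $G$-isomorphism $E[p]\to E'[p]$.

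{\sc Case $n=\ell$.} By Lemma~\ref{lem:five} there is an anti-symplectic $G$-isomorphism $E[5]\to E'[5]$ for some $E'$. By Lemma~\ref{lem:induced} it is induced by some $f\in H^G$, and $\deg f$ is not a square because it is not one modulo $5$. Write $f=mg$ as in Lemma~\ref{lem:degree}. Since $S(E)$ is empty, $\deg g$ is a power of $\ell$, necessarily an odd one.

{\sc Case $n\neq\ell$.} Here $n\in S(E)$, so after a quadratic twist $E$ has a rational point of order $n$. It then has an equation of the following form, with $a,b\in\Q_\ell$:
\[
\begin{array}{llll}
n=2:\quad & y^2=x^3+ax^2+bx,\quad & c_4=16(a^2-3b),\quad & \Delta=16b^2(a^2-4b),\\[1mm]
n=3: & y^2+axy+by=x^3, & c_4=a(a^3-24b), & \Delta=b^3(a^3-27b).
\end{array}
\]
Choose $u\in\overline K^\times$ so that, in the coordinates $(X,Y)=(x/u^2,y/u^3)$, both coefficients lie in $\cO$ and one is a unit. In characteristic different from $n$, the only common zero of $c_4$ and $\Delta$ is $a=b=0$. So one of the new $c_4$ and $\Delta$ is a unit. As $j=c_4^3/\Delta$ is integral, the new $\Delta$ is a unit, and the new equation reduces to $A$.

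Define $E'/\Q_\ell$ by replacing $(a,b)$ with $(a^\ell,b^\ell)$ in the original equation. After scaling by $u^\ell$, its equation reduces to that of $A$ with the coefficients raised to the power $\ell$. So $E'$ has potentially good reduction, and $g(X,Y)=(X^\ell,Y^\ell)$ is an isogeny $A\to A'$ of degree $\ell$. An element $\sigma\in G$ acts on $A(k)$ by
\[
(X,Y)\longmapsto(\zeta^2\sigma(X),\,\zeta^3\sigma(Y)),
\]
where $\zeta\in k$ is the reduction of $\sigma(u)/u$. It acts on $A'(k)$ by the same formula with $\zeta^\ell$ in place of $\zeta$. Hence $g\in H^G$.
\end{proof}

\subsection{Recognizing the non-abelian case}
We finish by translating our condition into the terms of Table~\ref{tab:main}; compare~\cite[Corollary~5, Propositions~7 and~8]{FK}.

\begin{lemma}\label{lem:explicit}
Let $e\in\{3,4,6\}$. Then $E$ is non-abelian if and only if one of the following holds:
\begin{enumerate}[(1)]
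\item $\ell\neq n$, and $\ell\equiv-1$ modulo the order of $\alpha$;
\item $\ell=n=3$ and $\tilde\Delta\equiv2\pmod3$;
\item $\ell=n=2$ and $\tilde c_4\equiv5\tilde\Delta\pmod8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in G$ be a Frobenius element. We must decide when $\tau$ inverts $\alpha$. If $\ell\neq n$, the direct factor $\langle\alpha\rangle$ of $\Phi$ is a quotient of tame inertia, so $\tau\alpha\tau^{-1}=\alpha^\ell$. This gives~(1).

If $\ell=n=3$, inertia permutes the points of order $2$ through the group of order $3$ generated by $\alpha$. So $\sqrt{\Delta_m}\in\Q_3^{\un}$ and $v(\Delta_m)$ is even. Moreover $\tau$ inverts $\alpha$ exactly when it induces an odd permutation, that is, when $\Delta_m$ is not a square in $\Q_3$. This gives~(2).

Let $\ell=n=2$. Number the four lines in $E[3]$ so that $\alpha$ acts on them as $(12)(34)$. As $\det\tau=-1$, the permutation given by $\tau$ is odd, and it commutes with $(12)(34)$. If $\tau$ commutes with $\alpha$, it is an element of norm $-1$ in $\F_3[\alpha]=\F_9$, so it has order $8$ and acts as $(1324)^{\pm1}$. If $\tau$ inverts $\alpha$, it has trace $0$, so it has order $2$ and acts as $(12)$ or $(34)$.

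Let $x_1,\dots,x_4$ be the corresponding abscissae on $y^2=x^3-\frac{c_4}{48}x-\frac{c_6}{864}$. Their sum is $0$. Put $s_i=6(x_1+x_i)$ for $i=2,3,4$. The cubic resolvent of the $3$-division polynomial shows that the $s_i^2$ are the roots of $(T-c_4)^3+1728\Delta_m$. Since $G$ fixes $s_2^2$, we have $s_2^2=c_4-12\gamma$ with $\gamma\in\Q_2$ and $\gamma^3=\Delta_m$. Put $z=c_4/(4\gamma)$ and $w=s_3s_4/(4\gamma)$. For a suitable primitive cube root of unity $\omega$,
\[
s_2^2=4\gamma(z-3),\qquad s_3^2=4\gamma(z-3\omega),\qquad w^2=z^2+3z+9\neq0.
\]
The permutations $(12)$ and $(34)$ fix $w$, while $(1324)$ changes its sign. Hence $w\in\Q_2^{\un}$, and $E$ is non-abelian exactly when $w\in\Q_2$.

We claim that $z$ is a unit. We have $j(E)=64z^3$, and $j(A)=0$ because $\Aut(A)\neq\{\pm1\}$. So $v(z)\geq-1$. If $v(z)=\pm1$, then $w^2$ or $4w^2$ is $3$ modulo $4$, contradicting $w\in\Q_2^{\un}$. If $v(z)\geq2$, then $(s_3/s_2)^2\equiv\omega\pmod4$, so $s_3/s_2\in\Q_2^{\un}$. This is impossible, since $(12)(34)$ changes the sign of $s_3/s_2$. The claim follows.

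Now $w^2\equiv3z+2\pmod8$, so $w\in\Q_2$ exactly when $z\equiv5\pmod8$. A $2$-adic unit is congruent to its cube modulo $8$, so $z\equiv\tilde c_4/\tilde\Delta\pmod 8$. This gives~(3).
\end{proof}

\section{The case of \texorpdfstring{$\ell=p$}{l = p}}\label{sec:p}

\subsection{The action of inertia}
For $\xi\in\Q$ with denominator prime to $p$, choose $z\in\overline{\Q}_p$ of valuation $\xi$, and let $\theta_\xi:I\to k^\times$ send $\sigma$ to the reduction of $\sigma(z)/z$. These characters do not depend on $z$. They satisfy $\theta_{\xi+\xi'}=\theta_\xi\theta_{\xi'}$, and $\theta_\xi=1$ exactly when $\xi\in\Z$. The mod~$p$ cyclotomic character restricts to $\theta_{1/(p-1)}$; see~\cite[\S1]{Serre}.

Let $E/\Q_p$ have potentially good reduction and minimal equation $y^2=x^3+ax+b$. Then $\delta=v(\Delta_m)$ lies in $\{0,2,3,4,6,8,9,10\}$, and $e$ is the denominator of $\delta/12$. Fix $p^{1/12}$ and put $u=p^{\delta/12}$. Over $\Z_p[p^{1/e}]$ we have the good model
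\[
\cE:\ Y^2=X^3+au^{-4}X+bu^{-6}.
\]
Let $h$ be the minimum of $1$ and the valuation of its Hasse invariant. Thus $h=0$ exactly when $A$ is ordinary. The Hasse invariant has simple zeros~\cite[Theorem~12.4.3]{KM}. As $au^{-4}$ is a non-unit for $e=3,6$, and $bu^{-6}$ is a non-unit for $e=4$, a supersingular $A$ has
\[
h=\begin{cases}
1&\text{if }e=1,2,\\
\min(1,\,v(c_4)-\delta/3)&\text{if }e=3,6,\\
\min(1,\,v(c_6)-\delta/2)&\text{if }e=4.
\end{cases}
\]
In all cases $h\in\{0,\frac13,\frac12,\frac23,1\}$.

\begin{lemma}\label{lem:inertia}
Put $\mu=(1-h)/(p-1)$ if $h<1$, and $\mu=1/(p^2-1)$ if $h=1$. Let $\xi=\mu-\delta/12$. Then $\theta_\xi$ is a constituent of the $I$-module $E[p]\otimes k$. If $h<1$, it is the character of $I$ on a $G$-stable line $C\subset E[p]$.
\end{lemma}

\begin{proof}
Let $T=-X/Y$ be the parameter of the formal group of $\cE$. Modulo $p$, the series $[p](T)$ is a series in $T^p$, and the coefficient of $T^p$ is the Hasse invariant. Modulo $p$ and this coefficient, it is a series in $T^{p^2}$. So the first side of its Newton polygon joins $(1,1)$ to $(p,h)$ if $h\leq\frac23$, and to $(p^2,0)$ if $h=1$. The corresponding points have $v(T)=\mu$. With $0$ they form a $G$-stable subgroup $C\subset E[p]$, of order $p$ or $p^2$ respectively.

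The function $t=T/u=-x/y$ is defined over $\Q_p$ and has valuation $\xi$ on $C\setminus\{0\}$. Choose $z$ of valuation $\xi$, and let $\iota(P)$ be the reduction of $t(P)/z$. Then $\iota:C\to k$ is an injective homomorphism, and $\iota(\sigma P)=\theta_\xi(\sigma)\iota(P)$ for $\sigma\in I$.
\end{proof}

The determinant is cyclotomic, so the ratio of the two constituents is $\theta_{2\xi-1/(p-1)}$. This equals $\theta_{(\lambda-\delta)/6}$, where $\lambda$ is given by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c||c|c|c|c|c}
h&0&\frac13&\frac12&\frac23&1\\ \hline
\lambda&\frac6{p-1}&\frac2{p-1}&0&-\frac2{p-1}&-\frac6{p+1}
\end{array}
\]
For potentially multiplicative reduction the ratio is cyclotomic, so the same formula holds if we set $h=\delta=0$. Consequently, $E[p]\simeq E'[p]$ implies that for some sign $\epsilon$,
\begin{equation}\label{eq:compare}
\lambda-\epsilon\lambda'\equiv\delta-\epsilon\delta'\pmod{6\Z}.
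\end{equation}

\subsection{Non-existence of points}
Let $e\in\{1,3,4\}$. By Lemmas~\ref{lem:Sgood}, \ref{lem:S} and~\ref{lem:explicit}, the set $S(E)$ contains no non-residue exactly in the following cases:
\begin{equation}\label{eq:cases}
\begin{aligned}
&e=1,\quad p\equiv7\pmod8,\quad a_p=0;\\
&e=3,\quad p\equiv11\pmod{12};\\
&e=4,\quad p\equiv7\pmod8.
\end{aligned}
\end{equation}
For $e=1$, note that \eqref{eq:star} forces $p\mid a_p$, so that $a_p=0$ and $\Delta_p=-4p$. In all three cases $A$ is supersingular and $p\equiv3\pmod4$. We call a curve satisfying~\eqref{eq:cases} \emph{exceptional} if $(p,\delta,h)=(11,8,1)$ or $(p,h)=(7,\frac12)$. These are the two exceptions in Table~\ref{tab:p}.

\begin{theorem}\label{thm:pempty}
If $E$ satisfies~\eqref{eq:cases} and is not exceptional, then $\Xp(\Q_p)=\emptyset$.
\end{theorem}

\begin{proof}
Let $\phi:E[p]\to E'[p]$ be a $G$-isomorphism. By~\eqref{eq:compare}, the number $\lambda-\epsilon\lambda'$ is an integer. We claim that it is $0$. For $p\geq19$ its absolute value is less than $1$. For $p=7$ the claim follows from $\lambda=-\frac34$ and $\lambda'\in\{1,\pm\frac13,0,-\frac34\}$. For $p=11$ we have $\lambda,\lambda'\in\{\frac35,\pm\frac15,0,-\frac12\}$, so a nonzero integer requires $h=h'=1$ and $\epsilon=-1$. Then $\delta=4$ because $E$ is not exceptional, and \eqref{eq:compare} gives $\delta'\equiv1\pmod6$, which is impossible.

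Thus $|\lambda'|=|\lambda|<6/(p-1)$, so $E'$ has potentially good supersingular reduction. Also $\delta'\equiv\pm\delta\pmod6$. Hence $\cE$ and $\cE'$ are defined over a totally ramified extension of $\Q_p$ of degree at most $6$, and at most $4$ if $p=7$. When the ramification index is less than $p-1$, passage to the generic fibre is fully faithful on finite flat commutative group schemes of $p$-power order~\cite[Corollaire~3.3.6]{Raynaud}. So $\phi$ extends to an isomorphism $\cE[p]\to\cE'[p]$. Let $\bar\phi:A_0[p]\to A_0'[p]$ be its reduction, where $A_0$ and $A_0'$ are the special fibres over $\F_p$. By flatness, $\bar\phi$ raises the Weil pairing of group schemes~\cite[\S2.8]{KM} to the power $r(\phi)$, and over $k$ it commutes with $G$.

There are at most $p^2$ homomorphisms $A_0[p]\to A_0'[p]$ over $\F_p$. Indeed, both schemes are $\Spec\F_p[T]/(T^{p^2})$, and the lowest term of a nonzero homomorphism is additive, so it is $cT$ or $cT^p$. The coefficient of $T$ is therefore an additive map to $\F_p$, whose kernel embeds in $\F_p$ by the coefficient of $T^p$.

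On the other hand, $A_0$ and $A_0'$ both have trace $0$, so $\Hom_{\F_p}(A_0,A_0')$ has rank at least $2$. Its quotient by $p$ injects into the group just counted. Hence $\bar\phi$ is induced by some $f\in H$. By~\eqref{eq:inj} the class of $f$ in $H/pH$ is $G$-invariant, so by Proposition~\ref{prop:lift} we may take $f\in H^G$. Now $r(\phi)\equiv\deg f\pmod p$, and $\phi$ is symplectic by Lemma~\ref{lem:degree}.
\end{proof}

\subsection{Existence of points in the exceptional cases}

\begin{theorem}\label{thm:exceptional}
If $E$ is exceptional, then $\Xp(\Q_p)\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $\tau\in G$ be a Frobenius element fixing $p^{1/12}$.

{\sc Case $p=11$.} Let $E':y^2=x^3+11x$, which has $\delta'=3$ and $h'=1$. Lemma~\ref{lem:inertia} gives $\xi=-\frac{79}{120}$ and $\xi'=-\frac{29}{120}$, so $\xi'\equiv11\xi\not\equiv\xi\pmod\Z$. Thus both $E[11]\otimes k$ and $E'[11]\otimes k$ restrict to $\theta_\xi\oplus\theta_{\xi'}$ on $I$, and $\tau$ exchanges the two lines. In a basis $(P,\tau P)$ with $P$ in the first line, the matrix of $\tau$ depends only on its determinant. So the two $G$-modules are isomorphic over $k$, hence over $\F_{11}$. Since $2\in S(E')$ is a non-residue, Lemma~\ref{lem:isogeny} applies.

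{\sc Case $p=7$.} Twisting by $7$ preserves $h$, so we may assume $\delta=3$. Then $\xi=-\frac16$. If the line $C$ has a $G$-stable complement, then $\operatorname{diag}(1,-1)$ is an anti-symplectic automorphism of $E[7]$. So assume that it has none. For $b\in\Z_7^\times$ and $\varpi=7^{1/3}$, consider
\[
E':y^2=x^3+49x+49b,\qquad \cE':Y^2=X^3+\varpi^2X+b.
\]
Here $\delta'=4$ and $A'$ is ordinary, so $\xi'=-\frac16$. The element $\tau$ acts on $E'[7]/C'=A'(k)[7]$ by the trace of Frobenius of $Y^2=X^3+b$ over $\F_7$, which is congruent to the Hasse invariant $3b$. Choose $b$ so that $\tau$ acts by the same scalar on $E[7]/C$. Then $E[7]$ and $E'[7]$ are extensions of the same two characters of $G$, in the same order.

The extension $E'[7]$ does not split. Otherwise a complement to $C'$ would extend to an \'etale subgroup $D\subset\cE'$ over $R=\Z_7[\varpi]$. The dual isogeny $\cE'/D\to\cE'$ would have as kernel a form of $\mu_7$, which over $R/7R$ is the kernel of Frobenius. So $c_4(\cE')$ would be a unit times a seventh power in $R/7R=\F_7[\varpi]/(\varpi^3)$, hence zero or a unit. But it is $-48\varpi^2$.

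The ratio $\eta$ of the two characters has order $2$ on $I$, so it is neither trivial nor cyclotomic. By local duality and the Euler characteristic formula~\cite[II, \S5]{SerreGC}, $H^1(G,\eta)$ has dimension $1$. The two non-split extensions are therefore isomorphic $G$-modules. Finally, $E'$ has $e'=3$ and does not satisfy~\eqref{eq:cases}, so $S(E')$ contains a non-residue and Lemma~\ref{lem:isogeny} applies.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K=\R$, complex conjugation has an eigenline in every $E[q]$. If $E/\Q_\ell$ has potentially multiplicative reduction, the Tate uniformization gives a stable line in every $E[q]$. In both cases Lemma~\ref{lem:isogeny} provides a point.

Suppose that the reduction is potentially good. The case $e=1$ is Theorem~\ref{thm:good}, and $e=2$ reduces to it by the quadratic twist of Section~\ref{sec:fibre}. For $e\geq3$ we apply Theorem~\ref{thm:additive}. The curve is always non-abelian if $e\in\{8,12,24\}$, and Lemma~\ref{lem:explicit} decides when it is so if $e\in\{3,4,6\}$. This gives the remaining rows of Table~\ref{tab:main}.
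\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Potentially multiplicative reduction is treated as above. Twisting by $p$ changes $\delta$ by $6$, which reduces $e=2,6$ to $e=1,3$. Let $e\in\{1,3,4\}$. If \eqref{eq:cases} fails, Lemma~\ref{lem:isogeny} gives a point. If it holds, then $A$ is supersingular, and by Theorems~\ref{thm:pempty} and~\ref{thm:exceptional} there is a point exactly when $E$ is exceptional.
\end{proof}

\end{document}
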